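# Exact controllability to the singular stationary solution for a heat equation with exponential reaction term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat equation with reaction term $2(N-2)e^u$ in the unit ball of $\mathbb R^N$, $N\ge3$, has the unbounded stationary solution $U=-2\log|x|$. We prove that $U$ can be reached exactly, in finite time and from bounded initial data, with a bounded control acting on an arbitrary open set. For $N\ge10$ this holds for every bounded datum below $U$. For $3\le N\le9$ the linearisation at $U$ violates the Hardy inequality and is ill posed. Even so, the result holds for open sets of data, among them neighbourhoods of infinitely many regular stationary solutions. The main tool is a Carleman estimate with a weight adapted to the singularity.

## 1. Introduction and main results

Let $\Omega$ be the unit ball of $\mathbb R^N$, $N\ge3$, let $\omega\subset\Omega$ be a non-empty open set, and put $\mu:=2(N-2)$. We consider the controlled Gelfand equation

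$$
\begin{cases}
u_t-\Delta u=\mu e^u+f\mathbf 1_\omega, & (x,t)\in\Omega\times(0,T),\\
u=0, & (x,t)\in\partial\Omega\times(0,T),\\
u(x,0)=u_0(x), & x\in\Omega.
\end{cases}\tag{1.1}
$$

For $f=0$ it has the singular stationary solution $U(x):=-2\log|x|\in H^1_0(\Omega)$, which is the state we want to reach.

We say that $u_0\in L^\infty(\Omega)$ *can be steered to $U$ in time $T$* if there is $f\in L^\infty(\omega\times(0,T))$ such that the solution of (1.1) is bounded on $\Omega\times(0,T')$ for all $T'<T$, satisfies $u\le U+C$, and

$$
u(\cdot,t)\to U\quad\text{as }t\to T,\tag{1.2}
$$

in every $L^p(\Omega)$, $p<\infty$, and uniformly away from the origin. Setting $u=U$ and $f=0$ for $t\ge T$ then gives a global weak solution.

Our first result holds in every dimension.

**Theorem 1.1.** *Let $N\ge3$, $T>0$ and $\alpha\ge5$. Every $L^2$-neighbourhood of $U$ contains a non-empty open subset of $L^\infty(\Omega)$ whose elements can be steered to $U$ in time $T$. This can be done in such a way that $(T-t)^\alpha\max_\Omega u(\cdot,t)$ has a finite positive limit as $t\to T$.*

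The next two results identify explicit classes of initial data.

**Theorem 1.2.** *Let $N\ge10$, and consider data $u_0\in L^\infty(\Omega)$ with $u_0\le U$.*

1. *For every $T>0$ there is $\varepsilon_T>0$ such that $u_0$ can be steered to $U$ in time $T$ whenever $\|U-u_0\|_{L^2}\le\varepsilon_T$.*
2. *Every such $u_0$ can be steered to $U$ in any time $T\ge C\log(2+\|U-u_0\|_{L^2})$, where $C=C(N,\omega)$.*

**Theorem 1.3.** *Let $3\le N\le9$, and let $(u_j)_{j\ge1}$ be the infinite sequence of regular radial stationary solutions of (1.1) with $f=0$. For all but finitely many $j$, there are $T_j>0$ and an $L^\infty$-neighbourhood of $u_j$ whose elements can be steered to $U$ in any time $T\ge T_j$.*

The role of the dimension comes from the linearisation of (1.1) at $U$,

$$
z_t-\Delta z-\frac{\mu}{|x|^2}z=f\mathbf 1_\omega .\tag{1.3}
$$

The coefficient $\mu$ is at most the Hardy constant $\mu^*=(N-2)^2/4$ exactly when $N\ge10$. Above $\mu^*$, Baras and Goldstein [1] showed that (1.3) is ill posed.

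Equation (1.1) is a classical model in combustion theory. Its stationary solutions were described by Joseph and Lundgren [12], and the stability of $U$ was studied by Peral and Vázquez [21] and by Brezis and Vázquez [3]. For $N\ge10$, uncontrolled bounded solutions below $U$ converge to $U$, but only in infinite time (see [6, 21]).

This model is one of the standard motivations for the control theory of inverse-square potentials. Vancostenoble and Zuazua [23] proved that (1.3) is null controllable for $\mu\le\mu^*$ when $\omega$ surrounds the origin. Ervedoza [7] removed the restriction on $\omega$. He also showed that, for $\mu>\mu^*$, the equations with regularised potentials cannot be stabilised uniformly.

These linear results do not pass to (1.1) by an inverse mapping argument. Even for $N\ge10$, solutions of (1.3) typically behave like a negative power of $|x|$, and $e^{U+z}$ need not be integrable. The nonlinear theory of Fursikov and Imanuvilov [10] and of Fernández-Cara and Zuazua [8], in turn, concerns bounded trajectories. More recently, Lin and Zaag [18] and Le Balc'h and Souplet [15] used controls to produce blow-up for the heat equation, and Xiang [24] did so for the harmonic map flow. These works do not prescribe the final state.

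To our knowledge, the exact controllability of (1.1) to $U$ was open in every dimension and for every control region not containing the origin. The answer for $3\le N\le9$ is not the one that the linear theory suggests. There is no contradiction with [7], since the open sets in Theorem 1.1 shrink very fast as they approach $U$. The blow-up is also unusual. In these dimensions, uncontrolled radial solutions with maximum at the origin blow up at the rate $\log\frac1{T-t}$ (see [9]), whereas ours grow like $(T-t)^{-\alpha}$.

The proof follows a family of regular stationary profiles whose core shrinks to a point at time $T$. It has two parts.

- We build an approximate trajectory by solving a long sequence of elliptic control problems. A Carleman estimate makes the corrections vanish to high order at the origin, so that the size of $\mu$ plays no role.
- The remaining error is smaller than the inverse of the cost of controlling the linearised equation, and can therefore be removed.

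Moving along stationary solutions is the idea of Coron and Trélat [5]. Expansions in time derivatives are the basis of the flatness method (see [14, 19]). Our radial correctors are of the kind used in the construction of type II blow-up (see, for instance, [22]).

Section 2 collects the facts we need on the Hardy inequality and on stationary solutions, and Section 3 states the Carleman estimate. In Section 4 we deduce Theorems 1.1–1.3 from the existence of approximate trajectories, which are built in Section 5. Section 6 contains the proof of the Carleman estimate, and Section 7 some open problems. The technical lemmas are proved in the appendix.

## 2. Hardy inequality and stationary solutions

For bounded data and controls, (1.1) has a unique maximal locally bounded solution, which is continuous for $t>0$. By the maximum principle, it is bounded from below on bounded time intervals.

**Proposition 2.1.** *If $N\ge10$, there is $c_H>0$ such that*

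$$
\int_\Omega|\nabla z|^2dx-\mu\int_\Omega\frac{z^2}{|x|^2}dx\ge c_H\int_\Omega\frac{z^2}{|x|}dx,\qquad z\in H_0^1(\Omega).\tag{2.1}
$$

Indeed, by [3, Section 4] the left-hand side controls $\|z\|_{L^p}^2$ for every $p<2N/(N-2)$, and (2.1) follows from Hölder's inequality.

We write $r=|x|$ and $s=\log r$. Let $\Phi$ be the regular radial solution of $-\Delta\Phi=\mu e^\Phi$ in $\mathbb R^N$ with $\Phi(0)=0$, and put $q(\xi):=\Phi(e^\xi)+2\xi$. Then

$$
q''+(N-2)q'+\mu(e^q-1)=0.\tag{2.2}
$$

For $L\in\mathbb R$, the function

$$
U_L:=\Phi(e^Lr)+2L=U+q(s+L)
$$

solves $-\Delta U_L=\mu e^{U_L}$, decreases in $r$, and has maximum $2L$. The following facts are classical [12].

**Proposition 2.2.** *As $\xi\to-\infty$, $q(\xi)-2\xi\to0$ and $q'(\xi)\to2$. As $\xi\to+\infty$, $q$ and $q'$ tend to $0$. If $N\ge10$, then $q<0$. If $3\le N\le9$, the zeros of $q$ form a sequence $L_j\to+\infty$.*

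In particular, $U_L\le U+C$, and $U_L\to U$ in the sense of (1.2) as $L\to\infty$. The solutions in Theorem 1.3 are $u_j=U_{L_j}$. We shall also need $q$ for complex arguments.

**Lemma 2.3.** *The function $q$ extends holomorphically to a sector $\Sigma=\{|\arg(\xi-\xi_0)|<\vartheta_0\}$, with $\xi_0\in\mathbb R$ and $\vartheta_0>0$, on which $|q|+|q'|\le Ce^{-\operatorname{Re}\xi/4}$.*

We identify $\Omega\setminus\{0\}$ with the cylinder $(-\infty,0)\times\mathbb S^{N-1}$ and set

$$
\mathcal L:=r^2\Delta=\partial_s^2+(N-2)\partial_s+\Delta_{\mathbb S},\qquad \mathcal L^*:=\partial_s^2-(N-2)\partial_s+\Delta_{\mathbb S}.
$$

In Sections 3, 5, 6 and in the appendix, $\nabla$ and $\|\cdot\|$ denote the gradient and the $L^2$ norm of the cylinder. For $u=U+y$ we have

$$
r^2(\Delta u+\mu e^u-u_t)=\mathcal R[y]:=\mathcal Ly+\mu(e^y-1)-r^2y_t.\tag{2.3}
$$

## 3. Carleman estimate

### 3.1. Choice of the weight

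Shrinking $\omega$, we may assume that $\overline\omega\subset\{r_1<r<1\}$ for some $r_1>0$. We fix open balls $\omega_0\Subset\omega_1\Subset\omega$.

The construction of [10, Lemma 1.1], carried out in this annulus as in [7], gives $\psi_0\in C^\infty(\overline\Omega\setminus\{0\})$ such that

$$
\begin{cases}
\psi_0=\log(r/r_1) & \text{for } r\le r_1,\\
\psi_0>0 & \text{for } r_1<r<1,\\
\psi_0=0 & \text{on } \partial\Omega,\\
\nabla\psi_0\ne0 & \text{outside } \omega_0.
\end{cases}
$$

Let $\psi:=G(\psi_0)$. Here $G(\xi)=r_1^{3/2}e^{3\xi/2}$ for $\xi\le-1$, and $G''/G'$ is a smooth positive function, equal to a large constant for $\xi\ge0$. With $r_0:=r_1/9$, we have $\psi>0$ and $\psi=r^{3/2}$ for $r\le3r_0$. The outward normal derivative of $\psi$ on $\partial\Omega$ is negative.

Outside $\omega_0$, the function $\psi$ satisfies the Euclidean sub-ellipticity condition

$$
D^2\psi(\xi,\xi)+D^2\psi(D\psi,D\psi)>0\quad\text{whenever }\xi\perp D\psi,\ |\xi|=|D\psi|.\tag{3.1}
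$$

For $r\ge r_1$ this holds because $G''/G'$ is large. For $r<r_1$ the left-hand side equals $|D\psi|^2G''/r^2$.

Given an integer $K\ge2$ and $\tau\ge1$, we define

$$
\kappa:=K+\tfrac12,\qquad \varphi_\tau:=\kappa s+\tau\psi,\qquad m_\tau:=\kappa+\tau^{4/3}r^2.\tag{3.2}
$$

### 3.2. Motivation for the choice of the weight

Joining a power of the distance to the singular set with a Fursikov–Imanuvilov weight is the device used for inverse-square potentials by Ervedoza [7], Cazacu [4], and Biccari and Zuazua [2]. There the power is $2$, and the potential is absorbed by the Hardy inequality. We make two changes.

First, we add $\kappa\log r$ with $\kappa$ a half-integer, as in the theory of strong unique continuation [11, 13, 20]. This absorbs any potential bounded by $C/r^2$.

Second, we use the power $3/2$. Since it is less than $2$, the gain $\tau^{4/3}$ exceeds the cost of one time derivative. Since it is greater than $4/3$, we can iterate long enough to beat the cost of control.

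**Theorem 3.1.** *There is $C_0$, independent of $K$, such that for $\tau\ge\tau_0(K)$*

$$
\|m_\tau e^{\varphi_\tau}z\|\le C_0\|e^{\varphi_\tau}\mathcal L^*z\|\tag{3.3}
$$

*for all $z\in C^\infty(\overline\Omega)$ that vanish on $\partial\Omega$ and near $\overline{\omega_0}\cup\{0\}$.*

We shall use (3.3) in dual form. Let $\mathcal O:=\Omega\setminus(\overline{\omega_0}\cup\{0\})$, and let $\mathcal Y$ be the space of complex functions $g$ on $\mathcal O$ with $\|r^{-\kappa}g\|<\infty$. Let $\mathcal H$ be the space of $w\in\mathcal Y\cap H^2_{\rm loc}(\mathcal O\cup\partial\Omega)$ with $w=0$ on $\partial\Omega$ and $\mathcal Lw\in\mathcal Y$. No condition is imposed on $\partial\omega_0$.

**Proposition 3.2.** *For $\tau\ge\tau_0(K)$, possibly after enlarging $\tau_0(K)$, there is a subspace $\mathcal H_\tau\subset\mathcal H$, stable under conjugation, with the following properties.*

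1. *Whether $w\in\mathcal H$ belongs to $\mathcal H_\tau$ depends only on its restriction to $\{r>\tau^{-2/3}\}$.*
2. *The map $\mathcal L:\mathcal H_\tau\to\mathcal Y$ is bijective. For $w\in\mathcal H_\tau$ and $g=\mathcal Lw$,*

$$
\|e^{-\varphi_\tau}w\|\le C_1\|m_\tau^{-1}e^{-\varphi_\tau}g\|,\tag{3.4}
$$

$$
\|e^{-\varphi_\tau}(|w_s|+|w_{ss}|)\|_{\{2r<\tau^{-2/3}\}}\le C_K\|m_\tau^{-1}e^{-\varphi_\tau}g\|.\tag{3.5}
$$

*Neither constant depends on $\tau$, and $C_1$ does not depend on $K$.*

## 4. Proof of the controllability theorems

Let $\delta>0$ be small and $L_*$ large, depending only on $N$ and $\omega$. Let $I$ be an open interval with right endpoint $T<\infty$.

We call $L:I\to[L_*,\infty)$ *admissible* if the following holds for each $t_0\in I$, with $L_0:=L(t_0)$ and $\rho:=L_0^{-1/5}$. The interval $(t_0-\rho,t_0+\rho)$ lies in $I$, and $L$ extends holomorphically to the disc $\mathbb D(\rho):=\{|t-t_0|<\rho\}$, where

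$$
|L'|\le\delta L_0^{6/5},\quad\text{and hence}\quad |L-L_0|\le\delta L_0.\tag{4.1}
$$

In particular, $L(t)\to\infty$ as $t\to T$. We put

$$
\eta(t_0):=\sup_{\mathbb D(\rho)}\big(|L'|e^{-L_0/8}+|q(L)|\big),\qquad \nu(t_0):=e^{7L_0/5}.
$$

By Lemma 2.3, $\eta\le CL^{6/5}e^{-L/8}$.

For $\ell\ge L_*$, $\alpha\ge5$ and $A$ large, depending only on $\alpha$ and $\delta$, the functions

$$
L=\ell+A(T-t)^{-\alpha}\quad\text{on }(-\infty,T),\tag{4.2}
$$

$$
L=L_*+At^{-5}+A(T-t)^{-5}\quad\text{on }(0,T)\tag{4.3}
$$

are admissible. For (4.2) we have $(T-t_0)^{-1}\le A^{-1/\alpha}L_0^{1/5}$. Hence $\rho\le(T-t_0)/2$, and $|L'|\le\alpha2^{\alpha+1}A^{-1/\alpha}L_0^{6/5}$ on the disc. The same computation applies to (4.3).

**Theorem 4.1.** *For every admissible $L$ there is a locally Lipschitz function $v$ on $\overline\Omega\times I$, vanishing on $\partial\Omega$, such that*

$$
v_t-\Delta v=\mu e^v+f_0\mathbf 1_\omega+F,\qquad |F|\le e^{-\nu(t)}.\tag{4.4}
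$$

*Moreover, with $\epsilon:=\eta\exp(CL^{4/5})\le e^{-L/9}$,*

$$
|v-U_{L(t)}|\le\epsilon(t)\,r,\qquad |f_0|\le\epsilon(t).\tag{4.5}
$$

The error $F$ is removed by the following lemma.

**Lemma 4.2.** *Let $L$ be admissible. Let $v\le2L+1$ be a continuous weak solution of (4.4), vanishing on $\partial\Omega$, with $f_0$ bounded. Suppose that $t_0\in I$ and $\|u_0-v(t_0)\|_\infty\le e^{-\nu(t_0)/2}$. Then there is $f_1$ such that the solution of the equation in (1.1), with $u(t_0)=u_0$ and $f=f_0+f_1$, exists on $[t_0,T)$ and satisfies*

$$
|u-v|+|f_1|\le e^{-\nu(t)/3}.\tag{4.6}
$$

*Proof of Theorem 1.1.* Take $L$ as in (4.2), and apply Theorem 4.1 and Lemma 4.2 with $t_0=0$. For every $u_0$ in the $L^\infty$-ball of centre $v(0)$ and radius $e^{-\nu(0)/2}$, we obtain a bounded control for which $\|u(t)-U_{L(t)}\|_\infty\to0$. Thus $u_0$ is steered to $U$, and $\max u(t)=2L(t)+o(1)$. As $\ell\to\infty$, these balls converge to $U$ in $L^2$. ∎

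*Proof of Theorem 1.3.* Let $L_j\ge L_*$, and take (4.2) with $\ell=L_j$ and $\alpha=5$. As $T\to\infty$, we have $L\to L_j$ and $L'\to0$ uniformly on the disc centred at $t_0=0$. Since $q(L_j)=0$, it follows that $\eta(0)\to0$. By (4.5), $v(0)\to u_j$ uniformly. The radius $e^{-\nu(0)/2}$ has a positive limit, so Lemma 4.2 applies to a fixed neighbourhood of $u_j$ for all large $T$. ∎

*Proof of Theorem 1.2.* We first build an exact trajectory from $U$ to $U$. Take $L$ as in (4.3), and apply Lemma 4.2 with initial times $t_k\downarrow0$ and data $v(t_k)$. By (4.6) and parabolic regularity, a subsequence of the solutions converges locally uniformly, and the controls converge weakly-$*$. The limit $\bar u$ solves the equation on $(0,T)$ with a bounded control $\bar f$, and $|\bar u-v|\le e^{-\nu/3}$. Hence $\bar u(t)\to U$ both as $t\to0$ and as $t\to T$.

Since $q<0$, (4.5) gives $v\le U+\epsilon r$. For $L_*$ large, it follows that

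$$
\mu e^{\bar u}\le\mu e^v+1\le\frac{\mu}{r^2}+\frac{c_H}{r}+1.\tag{4.7}
$$

Let $u$ solve (1.1) with control $\bar f$ and bounded datum $u_0\le U$. While $u$ is bounded,

$$
\frac{d}{dt}\|(u-\bar u)_+\|_{L^2}^2\le2\mu\|e^u\|_\infty\|(u-\bar u)_+\|_{L^2}^2,
$$

and this norm tends to $0$ as $t\to0$. So $u\le\bar u$, and $u$ exists on $[0,T)$.

By convexity, $z:=\bar u-u\ge0$ satisfies $z_t-\Delta z\le\mu e^{\bar u}z$. Then (4.7) and (2.1) give $\|z(t)\|_{L^2}\le e^t\|U-u_0\|_{L^2}$. Since $\bar u$ is bounded on $[T/4,T/2]$, the smoothing effect yields

$$
\|z(T/2)\|_\infty\le C_T\|U-u_0\|_{L^2}.
$$

If the right-hand side is small, Lemma 4.2 applies at $t_0=T/2$, with $\bar u$ in place of $v$ and $F=0$. This proves the first assertion.

For the second one, let $f=0$. The same comparison argument gives $z:=U-u\ge0$, and

$$
0\le z_t-\Delta z\le\mu r^{-2}z.\tag{4.8}
$$

Suppose that the existence time $T^*$ of $u$ is finite, and fix $t_1\in(0,T^*)$. Since $z(0)\not\equiv0$, the first inequality in (4.8) gives $z\ge c>0$ on $\{r\le1/2\}\times[t_1,T^*)$.

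The functions $U_L$ decrease in $r$ and converge to $U$ uniformly away from the origin. Hence, for large $L$, we have $U_L\ge\min\{\|u(t_1)\|_\infty,U-c\}$ in $\Omega$ and $U_L\ge U-c$ at $r=1/2$. By comparison, $u\le U_L$ on $\{r\le1/2\}\times[t_1,T^*)$. Elsewhere $u\le U$, so $u$ stays bounded, which is a contradiction.

Thus $u$ is global. The second inequality in (4.8) and (2.1) give $\|z(t)\|_{L^2}\le e^{-c_Ht}\|z(0)\|_{L^2}$. We let the solution evolve freely up to time $T-1$ and apply the first assertion on $(T-1,T)$. ∎

## 5. Construction of the approximate trajectories

We now prove Theorem 4.1. The parameters are chosen in the order $K$, $\delta$, $L_*$. Constants $C$ may depend on $N$, $\omega$ and $K$, but not on $L_*$, on the function $L$, on $t_0$, or on the index $n$ below.

We write $q$ for $q(s+L(t))$, and put $P:=\mu e^q$ and $E(w):=e^w-1-w$. By (2.2) and (2.3),

$$
\mathcal R[q+w]=(\mathcal L+P)w+PE(w)-r^2(w_t+L'q').
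$$

Consequently, if $(\mathcal L+P)d=-\mathcal R[q+w]$, then

$$
\mathcal R[q+w+d]=P\big(E(w+d)-E(w)\big)-r^2d_t.\tag{5.1}
$$

The construction consists in iterating this identity.

### Step 1. Coordinates that follow the core

Time derivatives will be estimated by Cauchy's inequalities, in coordinates where the core of $U_{L(t)}$ is at rest. These coordinates serve only for the estimates, and the functions we construct do not depend on them.

Fix $t_0\in I$. Let $\zeta(s):=\zeta_0(s/L_0)$, where $\zeta_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-0.98]$ and to $0$ on $[-0.96,\infty)$. Put

$$
S:=s-(L(t)-L_0)\zeta(s),\qquad a:=\partial_sS.
$$

By (4.1), $|a-1|+|a_s|\le C\delta$ on $\mathbb D(\rho)$.

For real $t$ near $t_0$, let $\tilde w$ be the function obtained from $w$ by substituting $S$ for $s$. Then $\tilde w=w$ at $t=t_0$. The operators $\mathcal L$ and $r^2\partial_t$ become

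$$
\mathcal L_t:=(a^{-1}\partial_s)^2+(N-2)a^{-1}\partial_s+\Delta_{\mathbb S},\qquad \mathcal D:=e^{2S}\big(\partial_t+L'\zeta a^{-1}\partial_s\big).
$$

Their coefficients are holomorphic in $\mathbb D(\rho)$. When we state a bound for $\tilde w$ on a disc, we mean that $\tilde w$ extends holomorphically in $t$ to that disc and satisfies the bound there.

The argument of $q$ becomes

$$
\Xi=s+L_0+(L-L_0)(1-\zeta).
$$

For $s\le-0.98L_0$ it equals $s+L_0$. For larger $s$ we have $|\Xi-(s+L_0)|\le50\delta(s+L_0)$, so that $\Xi\in\Sigma$ and $\operatorname{Re}\Xi\ge(s+L_0)/2$. By Proposition 2.2 and Lemma 2.3, on $\mathbb D(\rho)$,

$$
\begin{aligned}
|q'(\Xi)|&\le Ce^{-(s+L_0)/8} &&\text{for } s\le0,\\
|\tilde P-\mu|&\le Ce^{-(s+L_0)/8} &&\text{for } s\ge-L_0,\\
|\tilde P|&\le Ce^{2(s+L_0)} &&\text{for } s\le-L_0.
\end{aligned}\tag{5.2}
$$

In particular, $|\tilde P|\le M$ with $M=M(N)$. We fix $K$ so that $\kappa\ge4MC_1$.

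Finally, $|e^{2S}|\le r^2e^{2\delta L_0\zeta}$, and $s\le-0.96L_0$ on $\operatorname{supp}\zeta$. Therefore

$$
|e^{2S}|\le r^{3/2}\ \text{ everywhere},\qquad (1+|L'|)|e^{2S}|\le e^{-1.9L_0}\ \text{ on }\operatorname{supp}\zeta.\tag{5.3}
$$

In what follows, $\eta=\eta(t_0)$, and $X\lesssim Y$ means $X\le CL_0^CY$. All inductions are carried out simultaneously for all $t_0$.

### Step 2. Radial correctors

**Lemma 5.1.** *Let $t\in\mathbb D(\rho)$ and $k\ge1$, and let $g$ be continuous and radial with $|g|\le r^k$. The equation $(\mathcal L_t+\tilde P)d=g$ has exactly one radial solution with $|d|+|d_s|=O(r)$. It satisfies $|d|+|d_s|\le Cr^k$, and it is holomorphic in $t$ if $g$ is.*

Set $w_0=0$ and $g_j:=\mathcal R[q+w_j]$. For $0\le j<K$ and real $t$, let $d_j$ be the radial solution of $(\mathcal L+P)d_j=-g_j$ given by the lemma with $t_0=t$, and put $w_{j+1}:=w_j+d_j$. We claim that, for $0\le j\le K$,

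$$
|\tilde w_j|\lesssim\eta r,\qquad |\tilde g_j|\lesssim\eta r^{j+1}\qquad\text{on }\mathbb D\big(\rho(1-\tfrac{j}{4K})\big).\tag{5.4}
$$

For $j=0$ we have $\tilde g_0=-e^{2S}L'q'(\Xi)$, and the claim follows from (5.2) and (5.3).

Assume it for $j$. By uniqueness, $\tilde d_j$ is the solution of the transformed equation given by Lemma 5.1, so $|\tilde d_j|+|\partial_s\tilde d_j|\lesssim\eta r^{j+1}$. Since $\eta$ is exponentially small in $L_0$, both $|\tilde w_j|$ and $|\tilde w_{j+1}|$ are at most $r$. By (5.1), $|\tilde g_{j+1}|\le Cr|\tilde d_j|+|\mathcal D\tilde d_j|$. Cauchy's inequality and (5.3) now give (5.4) for $j+1$.

Next we restore the boundary condition. Let $b(t):=(q+w_K)|_{s=0}$, so that $|b|\lesssim\eta$. Let $\chi(s)$ be smooth, equal to $0$ for $s\le-1$ and to $1$ near $s=0$, and put $w_*:=w_K-\chi b$. Then $q+w_*$ vanishes on $\partial\Omega$, and

$$
\mathcal R[q+w_*]=g_K-b\,\mathcal L\chi+r^2\chi b'+Pe^{w_K}(e^{-\chi b}-1).
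$$

The last three terms are supported in $\{s\ge-1\}$. Writing $g_*:=\mathcal R[q+w_*]$, we obtain

$$
|\tilde w_*|\lesssim\eta r,\qquad|\tilde g_*|\lesssim\eta r^{K+1}\qquad\text{on }\mathbb D(\rho/2).\tag{5.5}
$$

### Step 3. Iteration with a growing Carleman parameter

Let $D:=\overline\Omega\setminus(\omega_1\cup\{0\})$ and $B:=1+\sup\psi$. Functions $g$ on $D$ are extended by zero to $\omega_1$. For integers $n\ge n_0$, where $n_0>\max\{K,\tau_0(K)\}$ is fixed and large, we use the norms

$$
\begin{aligned}
\|g\|_{Y_n}&:=\|m_n^{-1}e^{-\varphi_n}g\|+e^{-Bn}\sup_Dr^{-\kappa}|g|,\\
\|d\|_{X_n}&:=\|e^{-\varphi_n}d\|_{\mathcal O}+\|e^{-\varphi_n}d_s\|_{\operatorname{supp}\zeta}+n^2e^{-Bn}\sup_Dr^{-\kappa}(|d|+|\nabla d|).
\end{aligned}
$$

Since $\psi\ge0$, we have $\|g\|_{Y_{n+1}}\le\|g\|_{Y_n}$.

If $n<3\nu(t_0)$, then $n^{-2/3}\ge3^{-2/3}e^{-14L_0/15}$. As $14/15<0.96$ and $28/15<1.9$, it follows that

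$$
\operatorname{supp}\zeta\subset\{2r<n^{-2/3}\},\qquad e^{-1.9L_0}\le n^{-4/3}.\tag{5.6}
$$

**Lemma 5.2.** *Let $n_0\le n<3\nu(t_0)$ and $t\in\mathbb D(\rho)$. The map $\mathcal L_t+\tilde P:\mathcal H_n\to\mathcal Y$ is bijective, and its inverse is holomorphic in $t$. If $d\in\mathcal H_n$ and $g=(\mathcal L_t+\tilde P)d$ vanishes in $\omega_1$, then $\|d\|_{X_n}\le C\|g\|_{Y_n}$.*

Set $w_{n_0}:=w_*$. For real $t$ in the open set $I_n:=\{t\in I:n<3\nu(t)\}$, define

$$
g_n:=\mathbf 1_D\,\mathcal R[q+w_n],\qquad (\mathcal L+P)d_n=-g_n,\quad d_n\in\mathcal H_n,\qquad w_{n+1}:=w_n+d_n.
$$

These functions are real.

Let $t_0\in I_n$, and let $t$ be real and close to $t_0$. The substitution $s\mapsto S$ is a smooth diffeomorphism. It is a translation near $s=-\infty$ and the identity outside $\operatorname{supp}\zeta$. By interior elliptic estimates it preserves $\mathcal H$. By (5.6) and the first assertion of Proposition 3.2, it also preserves $\mathcal H_n$. Hence

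$$
\tilde d_n=-(\mathcal L_t+\tilde P)^{-1}\tilde g_n,
$$

and this formula extends $\tilde d_n$ holomorphically.

Put $\rho_{n_0}:=\rho/2$ and $\rho_{n+1}:=\rho_n-c\rho n^{-13/12}$, with $c$ so small that $\rho_n\ge\rho/4$ for all $n$. Let

$$
\gamma_n:=\sup_{\mathbb D(\rho_n)}\|\tilde g_n\|_{Y_n}.
$$

Since $K+1>\kappa$, (5.5) gives $\gamma_{n_0}\lesssim\eta$.

Suppose that $|\tilde w_n|\le r$ and $|\tilde w_{n+1}|\le r$ on $D\times\mathbb D(\rho_n)$. By (5.1),

$$
|\tilde g_{n+1}|\le Cr|\tilde d_n|+|\mathcal D\tilde d_n|\quad\text{on }D.
$$

We have $r/m_n\le n^{-2/3}$ and $r^2/m_n\le n^{-4/3}$. Outside $\operatorname{supp}\zeta$ the operator $\mathcal D$ equals $r^2\partial_t$, and on $\operatorname{supp}\zeta$ we use (5.3) and (5.6). The supremum parts of the norms gain a factor $n^{-2}$ by definition. Thus

$$
\|\tilde g_{n+1}\|_{Y_n}\le Cn^{-2/3}\|\tilde d_n\|_{X_n}+Cn^{-4/3}\|\partial_t\tilde d_n\|_{X_n}.
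$$

Lemma 5.2 and Cauchy's inequality give

$$
\gamma_{n+1}\le C\rho^{-1}n^{-1/4}\gamma_n.\tag{5.7}
$$

Iterating (5.7) and using Lemma 5.2 again, we obtain on $D\times\mathbb D(\rho_n)$

$$
|\tilde g_n|+|\tilde d_n|+|\nabla\tilde d_n|\le\beta_nr^\kappa,\qquad \beta_n:=\eta L_0^C\,(C/\rho)^n(n!)^{-1/4}.\tag{5.8}
$$

Since $x^n(n!)^{-1/4}\le2^{-n}e^{4x^4}$ for $x>0$,

$$
\sum_n\beta_n\le\eta\exp(CL_0^{4/5}),\tag{5.9}
$$

which is less than $1/2$ for $L_*$ large. Therefore (5.5) and the bounds (5.8) up to the index $n$ imply $|\tilde w_n|,|\tilde w_{n+1}|\le r$. This closes the induction.

At $t=t_0$, the equation for $d_n$ and (5.1) also give

$$
|\mathcal Ld_n|+r^2|\partial_td_n|\le C(\beta_n+\beta_{n+1})r^\kappa\quad\text{on }D.\tag{5.10}
$$

### Step 4. Conclusion

Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\theta_n(t):=\theta(n/\nu(t))$, so that $|\theta_n'|\le CL^{6/5}$. Let $\chi_\omega\in C_c^\infty(\omega)$ be equal to $1$ near $\overline{\omega_1}$, and define

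$$
v:=U_{L(t)}+w_*+(1-\chi_\omega)\sum_{n\ge n_0}\theta_nd_n.
$$

The sum is locally finite in time, and $v=0$ on $\partial\Omega$. The bounds of Steps 2 and 3 show that $v$ is locally Lipschitz in the Euclidean variables, including at the origin. So the origin does not contribute to the distribution $v_t-\Delta v-\mu e^v$. We call $f_0$ the restriction of this function to $\omega$, and $F$ its restriction to $\Omega\setminus\omega$.

The estimates (4.5) follow from (5.5) and (5.8)–(5.10).

To bound $F$, fix $t_0$ and let $n_1:=\lfloor\nu(t_0)\rfloor$. Outside $\omega$ and near $t_0$ we have $v-U=q+w_{n_1}+z$, where $z=\sum_{n\ge n_1}\theta_nd_n$. Hence

$$
-r^2F=g_{n_1}+\mathcal Lz+Pe^{w_{n_1}}(e^z-1)-r^2z_t.
$$

For $n\ge n_1$ we have $\beta_n\le(CL_0^{1/5}n^{-1/4})^n\le e^{-3n}$. Since $\kappa\ge2$, (5.8) and (5.10) give, at $t=t_0$,

$$
|F|\le CL_0^{6/5}\sum_{n\ge n_1}e^{-3n}\le e^{-\nu(t_0)}.
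$$

This proves Theorem 4.1. ∎

## 6. Proof of the Carleman estimate

We drop the index $\tau$.

### Step 1. Estimate near the singularity

Let $z$ be supported in $\{0<r<3r_0\}$. There $\varphi=\kappa s+\sigma$ and $m=\kappa+\sigma^{4/3}$, with $\sigma:=\tau e^{3s/2}$.

On spherical harmonics of degree $k$,

$$
\mathcal L^*=(\partial_s+k)(\partial_s-k-N+2).
$$

For $y\in C_c^\infty(\mathbb R)$, a real weight $\phi$ and $b\in\mathbb R$, integration by parts gives

$$
\|e^\phi(y'+by)\|^2=\|(e^\phi y)'\|^2+\int\big((\phi'-b)^2+\phi''\big)|e^\phi y|^2ds.\tag{6.1}
$$

For the first factor, take $\phi=\varphi$ and $b=k$. If $\sigma\le1/6$, then $|\varphi'-k|\ge1/4$, because $\kappa$ is a half-integer. In all cases $\varphi''=9\sigma/4$. Hence

$$
(\varphi'-k)^2+\varphi''\ge c(1+\sigma)
$$

with an absolute constant $c>0$.

For the second factor, take $\phi=\varphi+\frac12\log(1+\sigma)$ and $b=-(k+N-2)$. Then $\phi''\ge0$ and $\phi'\ge\kappa+\sigma$. So the right-hand side of (6.1) controls the squared norms of $(\kappa+\sigma+k+N-2)e^\phi y$ and of $e^\phi y'$.

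Combining the two bounds and summing over the harmonics, we get

$$
\|(\kappa+\sigma)(1+\sigma)^{1/2}e^\varphi z\|+\|(1+\sigma)^{1/2}e^\varphi\nabla z\|\le C\|e^\varphi\mathcal L^*z\|,\tag{6.2}
$$

with $C$ independent of $K$ and $\tau$. Note that $m\le2(\kappa+\sigma)(1+\sigma)^{1/2}$.

### Step 2. Estimate away from the singularity

Let $z$ be supported in $\{r\ge r_0\}\setminus\omega_0$ and vanish on $\partial\Omega$. On this set $\psi$ has no critical points and satisfies (3.1), and its outward normal derivative on $\partial\Omega$ is negative.

These are the hypotheses of the classical Carleman estimate for the Dirichlet Laplacian [16, 17], which is stable under bounded lower order terms. Since $r^\kappa$ is bounded above and below on the support of $z$, it gives, for large $\tau$,

$$
\tau^{3/2}\|e^\varphi z\|+\tau^{1/2}\|e^\varphi\nabla z\|\le C_K\|e^\varphi\mathcal L^*z\|.\tag{6.3}
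$$

### Step 3. Conclusion

Define

$$
\|z\|_*:=\|me^\varphi z\|+\tau^{1/4}\|e^\varphi(|z|+|\nabla z|)\|_{\{r_0\le r\le2r_0\}}.
$$

Let $\chi$ be a radial cut-off, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. Put $z_1=\chi z$ and $z_2=(1-\chi)z$. For large $\tau$, (6.2) and (6.3) give

$$
\|z_1\|_*\le C\|e^\varphi\mathcal L^*z_1\|,\qquad\|z_2\|_*\le C_K\tau^{-1/6}\|e^\varphi\mathcal L^*z_2\|.
$$

We take $\tau$ so large that $C_K\tau^{-1/6}\le1$. The commutator $[\mathcal L^*,\chi]$ is of first order and is supported in $\{r_0\le r\le2r_0\}$. Therefore

$$
\|z\|_*\le C\|e^\varphi\mathcal L^*z\|+C\tau^{-1/4}\|z\|_*,
$$

with $C$ independent of $K$. Absorbing the last term proves (3.3). ∎

## 7. Open problems and perspectives

- *General data in low dimensions.* For $3\le N\le9$ we do not know whether every bounded $u_0\le U$, or even $u_0=0$, can be steered to $U$ from a small control region. The proof of Theorem 1.2 relies on (2.1), which fails in this range.

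- *Small time.* For $N\ge10$, it is not clear whether the waiting time in the second assertion of Theorem 1.2 is necessary.

- *Blow-up rates.* The restriction $\alpha\ge5$ comes from the gain in (3.3) and from our choice of the radii $\rho_n$. It would be interesting to find the slowest rate compatible with (1.2).

- *Other singular states.* Supercritical power nonlinearities, the harmonic map flow near the equator map, and the mean curvature flow near minimal cones have similar families of regular stationary solutions. One may ask whether their singular states are exactly reachable too.

## Appendix A. Proof of the technical results

*Proof of Lemma 2.3.* With $Y=(q,q')$, equation (2.2) is a holomorphic system $Y'=A_+Y+O(|Y|^2)$. The eigenvalues of $A_+$ solve $z^2+(N-2)z+2(N-2)=0$, so their real parts are at most $-1/2$. Choose a Hermitian norm in which $\operatorname{Re}\langle A_+Y,Y\rangle\le-\frac25|Y|^2$.

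If $|Y|$ and $|\vartheta|$ are small, then $\frac{d}{dx}|Y|^2\le-\frac12|Y|^2$ along the ray $\xi=\xi_0+xe^{i\vartheta}$. By Proposition 2.2, $|Y(\xi_0)|$ is small for large $\xi_0$. So the local holomorphic solution continues along all these rays, and satisfies $|Y|\le Ce^{-x/4}$. ∎

*Proof of Proposition 3.2.* Let $g\in\mathcal Y$. By (3.3), for $z$ as in Theorem 3.1,

$$
\Big|\int gz\Big|\le C_0\|m_\tau^{-1}e^{-\varphi_\tau}g\|\,\|e^{\varphi_\tau}\mathcal L^*z\|.
$$

The Hahn–Banach and Riesz theorems give $w$ such that $\int w\,\mathcal L^*z=\int gz$ for all such $z$, and such that (3.4) holds with constant $C_0$. By elliptic regularity, $w\in\mathcal H$ and $\mathcal Lw=g$.

Let $\mathcal N$ be the kernel of $\mathcal L$ in $\mathcal H$, which is closed in $\mathcal Y$. Put $R:=\tau^{-2/3}$; we may assume that $R\le r_0$. Near the origin, an element $h\in\mathcal N$ is harmonic and $r^{-\kappa}h$ is square integrable. So its expansion contains only harmonic polynomials of degree at least $K+1$. Thus $e^{-(2\kappa+1)s}\|h(s,\cdot)\|^2_{L^2(\mathbb S)}$ is non-decreasing for $r<3r_0$. As $0\le\tau\psi\le2^{3/2}$ for $r\le2R$, we obtain

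$$
\|e^{-\varphi_\tau}h\|_{\{r<R\}}\le C\|e^{-\varphi_\tau}h\|_{\{R<r<2R\}}
$$

with an absolute constant.

Consequently, the form

$$
\langle w,h\rangle_\tau:=\int_{\mathcal O\cap\{r>R\}}e^{-2\varphi_\tau}w\bar h
$$

defines a Hilbert norm on $\mathcal N$, uniformly equivalent to $\|e^{-\varphi_\tau}h\|$. We set

$$
\mathcal H_\tau:=\{w\in\mathcal H:\langle w,h\rangle_\tau=0\text{ for all }h\in\mathcal N\}.
$$

The first assertion is then clear, and $\mathcal L$ is injective on $\mathcal H_\tau$. Subtracting from the solution found above its projection on $\mathcal N$ proves surjectivity and (3.4).

Finally, on $\{r<R\}$ we have $m_\tau\le\kappa+1$, and $e^{-\varphi_\tau}$ is comparable to $r^{-\kappa}$. Summing interior $H^2$ estimates over cylinders of unit length gives (3.5). ∎

*Proof of Lemma 4.2.* We use the following result of Fernández-Cara and Zuazua [8, Theorem 3.1]. If $V$ is bounded, any $z_0\in L^2(\Omega)$ can be driven to zero in time $h$ by the Dirichlet problem $z_t-\Delta z-Vz=f_1\mathbf 1_\omega$, with

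$$
\|f_1\|_\infty\le\exp\Big(C\big(1+h^{-1}+h+(h^{1/2}+h)\|V\|_\infty+\|V\|_\infty^{2/3}\big)\Big)\|z_0\|_{L^2(\Omega)},\tag{A.1}
$$

where $C=C(\Omega,\omega)$.

Define $t_{i+1}:=t_i+h_i$, where $h_i:=e^{-4L(t_i)/3}$, and put $\nu_i:=\nu(t_i)$. By admissibility, $t_i\uparrow T$, and $0.9\le\nu/\nu_i\le1.1$ on $[t_i,t_{i+1}]$. On this interval, $V:=\mu e^v\le Ce^{2L(t_i)}$. So both $h_i\|V\|_\infty$ and the exponent in (A.1) are at most $Ce^{4L(t_i)/3}$. Since $4/3<7/5$, this is less than $\nu_i/100$ for $L_*$ large.

Assume that $\|(u-v)(t_i)\|_\infty\le e^{-\nu_i/2}$. Let $z$ and $f_1$ be given by (A.1), with $z(t_i)=(u-v)(t_i)$ and $z(t_{i+1})=0$. By the maximum principle, $|z|+|f_1|\le e^{-0.4\nu_i}$.

The remainder $y:=u-v-z$ vanishes at $t_i$ and satisfies

$$
y_t-\Delta y-Vy=VE(z+y)-F.
$$

As long as $|y|\le e^{-0.4\nu_i}$, the right-hand side is bounded by $Ce^{2L(t_i)}e^{-0.8\nu_i}+e^{-0.9\nu_i}$. The maximum principle then gives $|y|\le e^{-0.7\nu_i}$. By continuity, the solution exists and this bound holds on all of $[t_i,t_{i+1}]$.

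This proves (4.6) on that interval. Moreover, $\|(u-v)(t_{i+1})\|_\infty\le e^{-0.7\nu_i}\le e^{-\nu_{i+1}/2}$, so the induction continues. ∎

*Proof of Lemma 5.1.* For $Y=(d,a^{-1}d_s)$, the equation reads

$$
Y'=a\mathcal AY+(0,ag),\qquad \mathcal A=\begin{pmatrix}0&1\\-\tilde P&2-N\end{pmatrix}.
$$

Let $A_-$ and $A_+$ be the matrices obtained by replacing $\tilde P$ with $0$ and $\mu$. Both generate bounded semigroups. By (5.2), $\mathcal A-A_-$ is integrable on $s<-L_0$ and $\mathcal A-A_+$ is integrable on $s>-L_0$, with uniform bounds.

Since $|a-1|\le C\delta$, Gronwall's lemma bounds the propagator from $s'$ to $s\ge s'$ by $Ce^{C\delta(s-s')}\le Ce^{(s-s')/2}$. Duhamel's formula from $-\infty$ gives existence, the estimate and holomorphy. A homogeneous solution which is $O(r)$ satisfies $|Y(s)|\le Ce^{(s+s')/2}$ for all $s'<s$, and therefore vanishes. ∎

*Proof of Lemma 5.2.* The operator $\mathcal L_t-\mathcal L$ is a combination of $\partial_s^2$ and $\partial_s$, with coefficients bounded by $C\delta$ and supported in $\operatorname{supp}\zeta$. By (3.4), (3.5) and (5.6), for $d\in\mathcal H_n$,

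$$
\|m_n^{-1}e^{-\varphi_n}(\mathcal L_t-\mathcal L+\tilde P)d\|\le\Big(CC_K\delta+\frac{MC_1}{\kappa}\Big)\|m_n^{-1}e^{-\varphi_n}\mathcal Ld\|.
$$

The factor on the right is at most $1/2$ for small $\delta$. A Neumann series gives bijectivity, holomorphy and the bounds for the first two terms of $\|d\|_{X_n}$.

For the third term, let $x\in D$, and let $Q$ be the ball of the cylinder with centre $x$ and radius $n^{-2}$. It does not meet $\overline{\omega_0}$ if $n_0$ is large. The rescaled $W^{2,p}$ estimates, in the interior or up to $\partial\Omega$, give

$$
|d(x)|+|\nabla d(x)|\le C\Big(n^{N+2}\|d\|_Q+n^{-2}\sup_Q|g|\Big).
$$

We multiply by $n^2e^{-Bn}r^{-\kappa}$ and use $r^{-\kappa}\le e^{(B-1)n}e^{-\varphi_n}$. Since $n^{N+4}e^{-n}$ is bounded, the estimate follows.

Finally, if $g$ is holomorphic and bounded in $Y_n$, then $d$ is holomorphic in $\mathcal Y$ and bounded in $X_n$. Hence Cauchy's inequalities hold for $d$ in $X_n$. ∎
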